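\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Map}{Map}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}
\title{Loday constructions on tori and Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{torus homology, (higher) Hochschild homology, stability,
truncated polynomial algebras, Koszul complex}
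\subjclass[2020]{Primary 13D03; Secondary 55P43, 55U10}

\begin{abstract}
We give a short proof of the theorem of Hedenlund, Klanderman,
Lindenstrauss, Richter and Zou that Loday constructions of truncated
polynomial algebras distinguish a torus from the bouquet of spheres with
the same suspension. One argument, based on a Koszul complex and on
polarization, covers all of their cases. We also show that their
restriction on the characteristic is sharp for connected simplicial sets.
\end{abstract}
\maketitle

\section*{Introduction}
Hochschild homology of a commutative $R$-algebra $A$ is computed by
placing a copy of $A$ on each simplex of a circle. Doing the same on a
pointed simplicial set $X$, with an $A$-algebra $C$ at the basepoint,
gives the Loday construction $\L_X^R(A;C)$. Tori are of particular
interest, because they compute iterated Hochschild homology. After one
suspension the torus $T^n$ splits into spheres:
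\[ \Sigma T^n \simeq \Sigma W^n, \qquad
   W^n := \bigvee_{j=1}^n \bigvee_{\binom{n}{j}} S^j, \]
and it is natural to ask whether $T^n$ may be replaced by $W^n$ in
calculations. Following \cite{lr,hklrz}, the pair $(A;C)$ is called
\emph{stable} if $\Sigma X \simeq \Sigma Y$ implies
$\L_X^R(A;C) \simeq \L_Y^R(A;C)$. The map $R \to A$ is called
\emph{multiplicatively stable} if $\Sigma X \simeq \Sigma Y$ implies that
$\L_X^R(A;A)$ and $\L_Y^R(A;A)$ are equivalent as commutative
$A$-algebra spectra.

Smooth algebras are stable \cite{DT}, and so are commutative Hopf algebras
over a field \cite{bry}. Dundas and Tenti \cite{DT} found the first
counterexample, $\Q[t]/t^2$. Hedenlund, Klanderman, Lindenstrauss, Richter
and Zou proved \cite[Theorem 4.6]{hklrz} that
\[ \dim_\Q \pi_m\L^\Q_{T^m}(\Q[t]/t^m;\Q) <
   \dim_\Q \pi_m\L^\Q_{W^m}(\Q[t]/t^m;\Q)
   \quad \text{for all } m \geq 2. \]
They extended this to larger tori, to quotients by other polynomials, to
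the integers, and to $\F_p$ for $m<p$. We reprove this non-stability
theorem together with these extensions. It is independent of the other two
parts of \cite{hklrz}, which concern twisted products and Hopf algebra
spectra.

The proof in \cite{hklrz} starts from a Tor spectral sequence and the
higher Hochschild homology of $k[t]$ and $k[t]/t^m$. It compares Tor
groups using a minimal resolution. Its longest step is an inductive
calculation with multi-matrices in an $m$-fold chain complex, which shows
that $t \mapsto t^m$ sends the top class of $T^m$ to $m!$ times a volume
form.

We keep their idea that a class which survives $t\mapsto t^m$ causes a
drop in dimension. However, we never compute the homotopy groups of either
Loday construction, and we never write down a cycle on the torus. The drop
in dimension is the first differential in the spectral sequence of a
Koszul double complex. That this differential is nonzero follows from one
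identity between simplicial maps, Equation \eqref{eq:polar}: polarization
turns the $m$th power into $m!$ times the collapse map $T^m \to S^m$.
Apart from the K\"unneth theorem, the only input is the Dold--Kan
correspondence over a field.

The mechanism has a well-known counterpart in rational homotopy theory. In
the models of Haefliger \cite{haefliger} and Brown--Szczarba \cite{bs} for
mapping spaces, the differential involves the iterated diagonal of the
source. Kotani \cite{kotani} determined when the rational cohomology of a
based mapping space with formal source is free, and Ginot, Tradler and
Zeinalian \cite[\S 4.3]{gtz} obtained models of this kind for Hochschild
homology over surfaces. We do not use these results.

\subsection*{Content}
Section \ref{sec:loday} sets up notation. In Section \ref{sec:koszul} we
introduce the Koszul complex and estimate its homology. The non-stability
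theorem is Theorem \ref{thm:main} in Section \ref{sec:trunc}. The last
subsection is a complement that is not needed for its proof: there we show
that $(\F_p[t]/t^m;\F_p)$ is stable on connected simplicial sets whenever
$m \geq p$.

\section{The Loday construction and simplicial vector spaces}
\label{sec:loday}

All simplicial sets are finite and pointed. For an augmented commutative
$R$-algebra $A$, the simplicial $R$-algebra $\L_X^R(A;R)$ is given by
\[ \L_X^R(A;R)_s = \bigotimes_{x \in X_s \setminus *} A. \]
Simplicial operators multiply the factors whose simplices have the same
image, and they apply the augmentation to those that land on the
basepoint. Our algebras are free over $R$, so this object has the same
homotopy groups as the Loday construction of the Eilenberg--Mac\,Lane
spectra.

Let $k$ be a field. Tensor products, symmetric powers and exterior powers
are formed over $k$, in each simplicial degree separately. We put
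\[ V_X = k[X]/k[*] \quad \text{and} \quad P_X = \Sym(V_X). \]
Then $\pi_*V_X = \tilde H_*(X;k)$ and $V_{X \wedge Y} = V_X \otimes V_Y$.
We write $t_x \in V_X$ for the class of a simplex $x$, so that $t_*=0$ and
$(P_X)_s$ is the polynomial ring on the $t_x$ with
$x \in X_s \setminus *$.

Let $q \in k[t]$ be a nonzero polynomial with $q(0)=0$, and augment
$k[t]/q$ by $t \mapsto 0$. As $q(t_*)=0$, the formula
\begin{equation} \label{eq:phi}
  \varphi_X \colon V_X \to P_X, \qquad \varphi_X(t_x) = q(t_x),
\end{equation}
defines a map of simplicial vector spaces that is natural in $X$. The
Loday construction $\L^k_X(k[t]/q;k)$ is the quotient of $P_X$ by the
ideal generated by the image of $\varphi_X$.

We use two standard facts about simplicial vector spaces \cite{dold}.
\begin{enumerate}
\item[(D1)] Simplicial vector spaces with isomorphic homotopy groups are
homotopy equivalent, and a linear simplicial map that is zero on homotopy
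groups is null-homotopic.
\item[(D2)] Any functor from vector spaces to vector spaces, applied
degreewise, preserves homotopies and hence homotopy equivalences.
\end{enumerate}
The first holds because the Dold--Kan correspondence matches simplicial
homotopies with chain homotopies \cite[Theorem 8.4.1]{weibel}, and a chain
complex over a field is homotopy equivalent to its homology. The second
holds because a simplicial homotopy can be described as a family of
morphisms subject to identities that involve only composition.

\section{A Koszul complex for Loday constructions}
\label{sec:koszul}

\begin{defn}
Let $f \colon U \to P$ be a linear simplicial map from a simplicial vector
space to a simplicial commutative $k$-algebra. The \emph{Koszul double
complex} of $f$ is
\[ K(f)_{r,s} = \Lambda^r U_s \otimes P_s, \qquad r,s \geq 0. \]
Its vertical differential is $(-1)^r\sum_i (-1)^i d_i$, and its horizontal
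differential is
\[ u_1 \wedge \dots \wedge u_r \otimes a \mapsto
   \sum_{j=1}^r (-1)^{j-1}\, u_1 \wedge \dots \wedge \widehat{u_j} \wedge
   \dots \wedge u_r \otimes f(u_j)a. \]
We denote the homology of the total complex by $H_*(f)$.
\end{defn}

For the zero map $0 \colon U \to P$ there is no horizontal differential,
so
\begin{equation} \label{eq:zero}
  H_d(0) = \bigoplus_{r+s=d} \pi_s(\Lambda^r U \otimes P).
\end{equation}
We write $0_X$ for the zero map $V_X \to P_X$.

\begin{lem} \label{lem:model}
There is an isomorphism $\pi_*\L_X^k(k[t]/q;k) \cong H_*(\varphi_X)$. Up
to isomorphism, $H_*(0_X)$ depends only on the graded vector space
$\tilde H_*(X;k)$.
\end{lem}
\begin{proof}
The $s$th row of $K(\varphi_X)$ is the tensor product, over
$x \in X_s \setminus *$, of copies of the resolution
$k[t] \xrightarrow{\,q\,} k[t]$ of $k[t]/q$. Hence the quotient map
$P_X \to \L^k_X(k[t]/q;k)$ makes this row a resolution of
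$\L^k_X(k[t]/q;k)_s$, which gives the first claim. The second follows from
\eqref{eq:zero}, (D1), and (D2) for the functors
$V \mapsto \Lambda^r V \otimes \Sym(V)$.
\end{proof}

\begin{lem} \label{lem:drop}
Let $f \colon U \to P$ be as above.
\begin{enumerate}
\item If $\pi_*(f)=0$, then $H_*(f) \cong H_*(0)$.
\item If $H_d(0)$ is finite-dimensional, then
$\dim H_d(f) \leq \dim H_d(0) - \rank \pi_d(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (D1) there is a homotopy $h \colon U \otimes k[\Delta^1] \to P$
from $0$ to $f$. The two end inclusions $U \to U \otimes k[\Delta^1]$ are
homotopy equivalences, and they induce maps of double complexes
\[ K(0) \longrightarrow K(h) \longleftarrow K(f). \]
By (D2) these are quasi-isomorphisms on each column, and therefore on
total complexes.

(2) The filtration by columns gives a first quadrant spectral sequence
\[ E^1_{r,s} = \pi_s(\Lambda^r U \otimes P) \Rightarrow H_{r+s}(f). \]
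By \eqref{eq:zero}, its $E^1$-term in total degree $d$ is $H_d(0)$. The
differential $d^1 \colon \pi_d(U \otimes P) \to \pi_d(P)$ is induced by
$u \otimes a \mapsto f(u)a$. Precomposing with $u \mapsto u \otimes 1$
shows that its image contains that of $\pi_d(f)$. Thus a subspace of
$E^1_{0,d}$ of dimension $\rank \pi_d(f)$ dies in $E^2$.
\end{proof}

\section{Truncated polynomial algebras}
\label{sec:trunc}

\begin{thm} \label{thm:main}
Let $k$ be a field, let $2 \leq m \leq n$, and let
$q = a_mt^m + a_{m+1}t^{m+1} + \dots \in k[t]$ be a polynomial with
$m!\,a_m \neq 0$ in $k$. Then
\[ \dim_k \pi_m\L^k_{T^n}(k[t]/q;k) \ \leq\
   \dim_k \pi_m\L^k_{W^n}(k[t]/q;k) - \binom{n}{m}, \]
and both dimensions are finite.
\end{thm}

For $k=\Q$ and $q=t^m$ this gives the inequality of
\cite[Theorem 4.6]{hklrz} when $n=m$, and \cite[Proposition 4.16]{hklrz}
when $n \geq m$. General $q$ gives \cite[Proposition 4.17]{hklrz}. (The
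statement there also admits a nonzero linear term, but that case has to be
excluded because $T^1=W^1$.) Taking $k=\F_p$ and $q=t^m$ with $m<p$ gives
\cite[Theorem 4.18]{hklrz}. We record the consequences for stability,
including the integral one \cite[Corollary 4.7]{hklrz}, and then turn to
the proof.

\begin{cor} \label{cor:unstable}
Let $m \geq 2$, and let $R$ be $\Z$ or a field in which $m! \neq 0$. Then
$(R[t]/t^m;R)$ is not stable, and $R \to R[t]/t^m$ is not multiplicatively
stable.
\end{cor}
\begin{proof}
We have $\Sigma T^m \simeq \Sigma W^m$. Over a field, Theorem
\ref{thm:main} shows that the two Loday constructions have different
$\pi_m$. Over $\Z$ these groups have different ranks, because
$\L^\Z_X(\Z[t]/t^m;\Z) \otimes_\Z \Q \cong \L^\Q_X(\Q[t]/t^m;\Q)$.
Finally, $\L^R_X(A;R)$ is the derived base change of $\L^R_X(A;A)$ along
$A \to R$, so multiplicative stability of $R \to A$ would imply stability
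of $(A;R)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We compare the effect of $\varphi$ on homotopy groups for the two spaces.

\begin{lem} \label{lem:wedge}
The map $\pi_*(\varphi_{W^n})$ is zero.
\end{lem}
\begin{proof}
The reduced homology of $W^n$ is spanned by its spheres, so by naturality
it suffices to treat $S^j$ with $j \geq 1$. Write $q(t) = t\,g(t)$. As
$m \geq 2$, we have $g(0)=0$, and $\varphi_{S^j}$ is the composite of the
simplicial maps
\[ V_{S^j} \xrightarrow{\ t_x \mapsto t_x \otimes t_x\ }
   V_{S^j} \otimes V_{S^j}
   \xrightarrow{\ t_x \otimes t_y \mapsto t_x g(t_y)\ } P_{S^j}. \]
The homotopy groups of the first term are concentrated in degree $j$, and
those of the second in degree $2j$.
\end{proof}

\begin{lem} \label{lem:torus}
The map $\pi_m(\varphi_{T^n})$ is injective, so it has rank
$\binom{n}{m}$.
\end{lem}
\begin{proof}
Let $p_i \colon V_{T^n} \to V_{S^1}$ be induced by the $i$th projection.
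For a subset $I = \{i_1 < \dots < i_m\}$ of $\{1,\dots,n\}$, projecting to
the coordinates in $I$ and collapsing gives a map
$T^n \to (S^1)^{\wedge m} \simeq S^m$. It induces
\[ c_I \colon V_{T^n} \to V_{S^1}^{\otimes m}, \qquad
   c_I(t_x) = p_{i_1}(t_x) \otimes \dots \otimes p_{i_m}(t_x). \]
By the K\"unneth theorem, the maps $\pi_m(c_I)$ are the components of an
isomorphism $H_m(T^n;k) \cong \bigoplus_I H_m(S^m;k)$.

Define a linear simplicial map
$\psi_I \colon P_{T^n} \to V_{S^1}^{\otimes m}$ to be zero on $\Sym^j$ for
$j \neq m$, and to be the polarization
\[ \psi_I(v_1 \cdots v_m) = \sum_{\sigma \in \Sigma_m}
   p_{i_1}(v_{\sigma(1)}) \otimes \dots \otimes p_{i_m}(v_{\sigma(m)}) \]
on $\Sym^m$. This is well defined because the sum is multilinear and
symmetric in the $v_i$. When $v_1 = \dots = v_m = t_x$, each summand
equals $c_I(t_x)$. Therefore
\begin{equation} \label{eq:polar}
  \psi_I \circ \varphi_{T^n} = m!\,a_m\, c_I.
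\end{equation}
As $m!\,a_m \neq 0$, a class in the kernel of $\pi_m(\varphi_{T^n})$ is
killed by every $\pi_m(c_I)$, and hence is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spaces $T^n$ and $W^n$ have isomorphic homology. Lemmas
\ref{lem:model}, \ref{lem:drop}(1) and \ref{lem:wedge} give
\[ \pi_m\L^k_{W^n}(k[t]/q;k) \cong H_m(\varphi_{W^n})
   \cong H_m(0_{W^n}) \cong H_m(0_{T^n}). \]
This vector space is finite-dimensional, because $k[t]/q$ is and $W^n$ has
finitely many $m$-simplices. Lemmas \ref{lem:model}, \ref{lem:drop}(2) and
\ref{lem:torus} now give
\[ \dim \pi_m\L^k_{T^n}(k[t]/q;k) = \dim H_m(\varphi_{T^n})
   \leq \dim H_m(0_{T^n}) - \binom{n}{m}. \qedhere \]
\end{proof}

\subsection{The remaining truncations in prime characteristic}
The factor $m!$ in \eqref{eq:polar} vanishes when $k$ has characteristic
$p$ with $0<p \leq m$. In that case no connected simplicial set produces a
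discrepancy. The reason is the classical fact that Frobenius is zero on
the positive homotopy groups of a simplicial commutative $\F_p$-algebra,
and we include its short verification.

\begin{prop} \label{prop:frobenius}
Let $k$ have characteristic $p>0$, and let $q \neq 0$ be divisible by
$t^p$. For connected $X$ we have
$\pi_*\L^k_X(k[t]/q;k) \cong H_*(0_X)$, which depends only on
$\tilde H_*(X;k)$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:model} and \ref{lem:drop}(1), it suffices to show that
$\pi_*(\varphi_X)=0$. We first show that the linear map
$F \colon V_X \to P_X$ with $F(t_x)=t_x^p$ is zero on homotopy groups. It
is defined over $\F_p$, so for this we may take $k=\F_p$, and then
$F(v)=v^p$ for all $v$. As $X$ is connected, $\pi_0V_X=0$. A class of
positive degree is represented by an element $z$ all of whose faces are
zero. The element $w = (s_0z)^{p-1}\,s_1z$ satisfies $d_1w = z^p$ and
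$d_iw=0$ for $i \neq 1$, so $z^p$ is a boundary.

Now write $q = t^pg$ and factor $\varphi_X$ as
\[ V_X \xrightarrow{\ t_x \mapsto t_x \otimes g(t_x)\ } V_X \otimes P_X
   \xrightarrow{\ F \otimes \id\ } P_X \otimes P_X
   \xrightarrow{\ \text{product}\ } P_X. \]
By (D1) the map $F$ is null-homotopic, and hence so is the middle map.
\end{proof}

The homotopy type of a simplicial vector space is determined by its
homotopy groups, and $\tilde H_*(X;k)$ is determined by $\Sigma X$.
Together with Theorem \ref{thm:main} this yields a complete answer.

\begin{cor}
Let $k$ be a field and let $m \geq 2$. The pair $(k[t]/t^m;k)$ is stable
on connected simplicial sets if and only if $m!=0$ in $k$. \qed
\end{cor}

\begin{rem}
Connectedness cannot be dropped. The suspensions of $S^1 \vee S^0$ and
$S^1_+$ are equivalent. For $A = k[t]/t^m$, the first homotopy groups of
the corresponding Loday constructions with coefficients in $k$ are
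$(t)/(t^2) \otimes A$ and $\Omega^1_{A/k}$. If $m \neq 0$ in $k$, these
have dimensions $m$ and $m-1$.
\end{rem}

\begin{rem}
If $m$ is a power of $p$, then $\F_p[t]/t^m$ is a Hopf algebra, and its
stability was known \cite{bry}. The spectrum version
\cite[Theorem 3.8]{hklrz} says that $\Sigma(X_+) \simeq \Sigma(Y_+)$
implies $X \otimes \mathcal{H} \simeq Y \otimes \mathcal{H}$ for every
cogroup $\mathcal{H}$ in $E_\infty$-ring spectra. The Yoneda argument
given there can be shortened by delooping instead of group completing. The
functor $B \mapsto \Map(\mathcal{H},B)$ takes values in group objects in
spaces. These are equivalent to pointed connected spaces via $\Omega$
\cite[Lemma 7.2.2.11]{HTT}, so the functor has the form
$B \mapsto \Omega D(B)$. Thus $X \otimes \mathcal{H}$ corepresents
\[ B \mapsto \Map(X,\Omega D(B)) \simeq \Map_*(\Sigma(X_+),D(B)), \]
which depends only on the pointed space $\Sigma(X_+)$.
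\end{rem}

\end{document}
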